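\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=2.2cm,top=2.3cm,right=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\MCP}{\mathrm{MCP}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\med}{med}

\title{Measure contraction and Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the measure contraction property $\MCP(K,N)$ implies a local
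$p$-Poincar\'e inequality whenever $N\le 2p+1$, with no restriction on the branching of
geodesics. The proof allows a multiplicative constant in the contraction inequality, and in
this generality the range is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X,d,\mu)$ be a geodesic metric measure space and let $1\le N<\infty$. Our subject is
the \emph{measure contraction inequality}
\begin{equation}\label{e.intro}
(e_t)_\#\Pi\le C_0\,t^{-N}\mu\,,\qquad 0<t\le 1\,.
\end{equation}
Here $\Pi$ is a measure on geodesics which join a point $x$ to the points of a set $A$, and
$e_t$ is the evaluation at time $t$. We say that $X$ has the rough measure contraction property
of order $N$ if such a measure $\Pi$ exists for all $x$ and $A$; the precise definition is in
Section~\ref{s.notation}. The case $C_0=1$ is the lower Ricci curvature bound $\MCP(0,N)$ of
Ohta \cite{Ohta}, and $\MCP(K,N)$ gives \eqref{e.intro} at bounded scales for every $K\in\R$.
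We ask which Poincar\'e inequalities follow from \eqref{e.intro}. The difficulty is that the
bound degenerates near $x$. When geodesics branch, this cannot be repaired by exchanging the
endpoints, since $y$ may be contracted to $x$ along one geodesic and $x$ to $y$ along another.

Our main result answers the question. The rough measure contraction property of order $N$
implies a $p$-Poincar\'e inequality if, and only if,
\[
N\le 2p+1\,;
\]
see Theorems \ref{t.main} and \ref{t.sharp}. In particular, every $\MCP(K,N)$ space supports a
local $1$-Poincar\'e inequality if $N\le 3$, and a local $2$-Poincar\'e inequality if $N\le 5$.
The counterexamples have $C_0>1$. They do not decide whether $\MCP(K,N)$ itself implies a
$1$-Poincar\'e inequality for all $N$, and we leave that question open.

Contraction inequalities with a multiplicative constant were used by Sturm \cite{Sturm98}, who
required one and the same curve to serve both endpoints. The one-sided condition $\MCP(K,N)$ is
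from \cite{Ohta}; see \cite{Sturm06} for a closely related notion. By the work of Sturm
\cite{Sturm06} and von Renesse \cite{vR}, measure contraction gives a $1$-Poincar\'e inequality
when almost all pairs of points are joined by a unique geodesic. Rajala \cite{Rajala1,Rajala2}
dispensed with uniqueness under the stronger curvature-dimension condition, and raised the
question for $\MCP(K,N)$. The examples of Ketterer--Rajala \cite{KR} show that branching
$\MCP$ spaces can be quite irregular. The best general result that we know of is due to
Eriksson-Bique \cite{EB1}, who obtained a local $p$-Poincar\'e inequality for $p>N+1$. We lower
this bound to $p\ge\max\{1,(N-1)/2\}$.

The same threshold governs sums of measures. Kilpel\"ainen--Koskela--Masaoka \cite{KKM} proved
that the maximum, or equivalently the sum, of two admissible weights in Euclidean space is
$p$-admissible for large $p$. We give a sufficient condition on $p$ in geodesic spaces, and
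show that in this setting it cannot be relaxed; see Theorems \ref{t.sums} and \ref{t.sharp}.

The paper is arranged as follows. Section~\ref{s.notation} contains the definitions and a
maximal function estimate for the overlap of two measures. In Section~\ref{s.char} we pass
from geodesics to a condition on level sets, and introduce an $\alpha$-function. This function
is estimated in Section~\ref{s.key}, and the main results are collected in
Section~\ref{s.main}. The method comes from the proof by Eriksson-Bique--V\"ah\"akangas
\cite{EV} of the self-improvement of pointwise Hardy inequalities, which builds on the approach
of \cite{EB2} to the theorem of Keith--Zhong \cite{KZ}. In \cite{EV}, a test function made of
many superlevel sets of a maximal function yields a small factor at the critical exponent. The
gaps that remain are filled recursively, and their cost is absorbed in an inequality for an
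$\alpha$-function. We apply this scheme to the maximal function of the ratio of two measures,
which represent the sets where a function is small and where it is large. The small factor is
what allows us to reach $N=2p+1$. The counterexample is a space of Laakso \cite{Laakso},
equipped with the sum of two measures. The idea of placing mutually singular Poincar\'e
measures on such a space is due to Schioppa \cite{Schioppa}.

\section{Notation and auxiliary results}\label{s.notation}

We assume throughout that $X$ is a complete and separable geodesic space with more than one
point, and that $\mu$ is a Borel measure which is positive and finite on balls. Balls are
open, and $\lambda B=B(x,\lambda r)$ if $B=B(x,r)$. A geodesic is a shortest curve
$\gamma\colon[0,1]\to X$ of constant speed, and $e_t(\gamma)=\gamma(t)$. A Borel function
$g\ge0$ is an upper gradient of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for all rectifiable
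curves $\gamma$ from $x$ to $y$. By a \emph{pair} $(u,g)$ we mean a Lipschitz function $u$ on
$X$ together with a bounded upper gradient $g$.

\begin{definition}\label{d.mcp}
Let $N\ge1$ and $0<R\le\infty$. The space $X$ has the \emph{rough measure contraction property}
of order $N$ up to scale $R$, if there is $C_0\ge 1$ with the following property. For each
$x\in X$ and each Borel set $A\subset B(x,R)$ with $0<\mu(A)<\infty$, there is a Borel measure
$\Pi$ on the geodesics starting at $x$ such that $(e_1)_\#\Pi=\mu|_A$ and \eqref{e.intro} holds.
\end{definition}

The condition $\MCP(0,N)$ is the case $C_0=1$, $R=\infty$, and it follows from $\MCP(K,N)$ if
$K>0$; see \cite[Section 2]{Ohta}. If $K<0$ and $N>1$, then $\MCP(K,N)$ requires that
$(e_t)_\#(w_t\Pi)\le\mu$, where
\[
w_t(\gamma)=t\Big(\frac{\sinh(ta)}{\sinh a}\Big)^{N-1}\,,\qquad
a=d(\gamma(0),\gamma(1))\sqrt{|K|/(N-1)}\,.
\]
As $\sinh(ta)\ge te^{-a}\sinh a$, Definition \ref{d.mcp} then holds for each $R<\infty$ with
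$C_0=\exp(R\sqrt{(N-1)|K|})$.

\begin{definition}
Let $1\le p<\infty$. The measure $\mu$ supports a \emph{$p$-Poincar\'e inequality} up to scale
$R$, if there are $C_{\mathrm{PI}}>0$ and $\lambda\ge1$ such that
\[
\fint_B|u-u_B|\,d\mu\le C_{\mathrm{PI}}\,r\Big(\fint_{\lambda B}g^p\,d\mu\Big)^{1/p}
\]
for all pairs $(u,g)$ and all balls $B$ of radius $r\le R$. Here $u_B=\fint_Bu\,d\mu$.
\end{definition}

We need a finite version of the cubes of Christ \cite{Christ}. Cubes of different generations
are regarded as different even if they agree as sets.

\begin{lemma}\label{l.cubes}
Assume that $X$ is proper. Let $x_0\in X$, $r>0$ and $J\in\N$, and write
$\rho_j=4\cdot8^{-j}r$. There are a Borel set $Q_0$ and nested finite Borel partitions
$\D_0=\{Q_0\},\D_1,\dots,\D_J$ of $Q_0$ as follows. The cubes $Q\in\D_j$ have
$\rho_j$-separated centers $z_Q$, with $z_{Q_0}=x_0$, and
\[
B(z_Q,\rho_j/4)\subset Q\subset B(z_Q,2\rho_j)\,.
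\]
\end{lemma}

\begin{proof}
Let $Z_j$ be a maximal $\rho_j$-separated subset of $X$, with $x_0\in Z_0$. Send each point of
$X$ to a nearest point of $Z_J$, and each point of $Z_{j+1}$ to a nearest point of $Z_j$,
breaking ties by fixed enumerations. The cube of $z\in Z_j$ consists of the points that are
eventually sent to $z$. It lies in $B(z,2\rho_j)$ since $\sum_{i\ge j}\rho_i<2\rho_j$. If
$d(y,z)<\rho_j/4$, then the image of $y$ in $Z_{j+1}$ (or $y$ itself, if $j=J$) is at distance
less than $\rho_j/4+2\rho_{j+1}=\rho_j/2$ from $z$, and so it is sent to $z$. We keep the cubes
that descend from $x_0\in Z_0$.
\end{proof}

The next lemma says that two measures must overlap if their ratio varies slowly. The factor
$T$ in the conclusion is essential for us. It is produced by a sum over $T$ superlevel sets, as
in \cite{EV}, together with the reverse weak type inequality of Stein \cite{Stein}.

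\begin{lemma}\label{l.overlap}
Let $D\ge8$, $A\ge1$ and $T\in\N$, and let $\D_0=\{Q_0\},\dots,\D_{2T}$ be nested finite Borel
partitions. Let $\nu_1,\nu_2$ be probability measures on $Q_0$ which are positive on the
cubes, and write $f(Q)=\nu_1(Q)/\nu_2(Q)$. Assume that
\begin{equation}\label{e.slow}
A^{-1}D^{-2l}\le \frac{f(Q')}{f(Q)}\le AD^{2l}
\end{equation}
whenever $Q\in\D_j$, $Q'\in\D_{j+l}$ and $Q'\subset Q$. Then
\[
\sum_{Q\in\D_{2T}}\min\{\nu_1(Q),\nu_2(Q)\}\ge c\,TD^{-2T}\,,\qquad c=c(A,D)>0\,.
\]
\end{lemma}

\begin{proof}
We first prove that
\begin{equation}\label{e.affinity}
I:=\sum_{Q\in\D_T}\sqrt{\nu_1(Q)\nu_2(Q)}\ge \frac{TD^{-T}}{4A^2D^2}\,.
\end{equation}
Let $\M f(y)$ be the maximum of $f(P)$ over the cubes $P\ni y$ of generations $0,\dots,T$. If
$Q\in\D_T$ and $Q\subset P\in\D_j$, then $f(P)\le AD^{2j}$ and
$f(P)\le AD^{2(T-j)}f(Q)$. Multiplying these bounds, we see that
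$\M f\le AD^T\sqrt{f(Q)}$ in $Q$. Define
\[
E_i=\{\M f>2^i\}\,,\qquad h=\sum_{i=1}^T2^i\mathbf 1_{E_i}\le 2\M f\,.
\]
For $i\ge1$, the set $E_i$ is the disjoint union of the maximal cubes $P$ of generation at most
$T$ with $f(P)>2^i$. Since $f(Q_0)=1$, each of them has a parent, and thus
$f(P)\le AD^22^i$. Hence $\nu_1(E_i)\le AD^22^i\nu_2(E_i)$, and
\[
T\nu_1(E_T)\le\sum_{i=1}^T\nu_1(E_i)\le AD^2\int h\,d\nu_2\le 2A^2D^{T+2}I\,.
\]
This gives \eqref{e.affinity} if $\nu_1(E_T)\ge1/2$. Otherwise the cubes $Q\in\D_T$ with
$f(Q)\le2^T$ carry at least half of $\nu_1$, so that
\[
I=\sum_{Q\in\D_T}\nu_1(Q)f(Q)^{-1/2}\ge\tfrac12\, 2^{-T/2}\ge\tfrac12\,TD^{-T}\,.
\]
Thus \eqref{e.affinity} holds in both cases.

Next fix $Q\in\D_T$ and write $F=f(Q)$. By \eqref{e.slow}, the number $\sqrt F D^T$ lies between
$A^{-1/2}$ and $A^{1/2}D^{2T}$. Choose $l\in\{0,\dots,T\}$ such that $D^{2l}$ is within a factor
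$C=A^{1/2}D^2$ of this number. If $Q''\subset Q'\subset Q$, where $Q'\in\D_{T+l}$ and
$Q''\in\D_{2T}$, then
\begin{align*}
\min\{\nu_1(Q''),\nu_2(Q'')\}
&=\frac{\nu_1(Q'')}{f(Q')}\min\Big\{f(Q'),\frac{f(Q')}{f(Q'')}\Big\}\\
&\ge\frac{\nu_1(Q'')}{Af(Q')}\min\{FD^{-2l},D^{-2(T-l)}\}
\ge\frac{\nu_1(Q'')}{f(Q')}\cdot\frac{\sqrt FD^{-T}}{AC}\,.
\end{align*}
The sum of $\nu_1(Q'')/f(Q')$ over $Q''\subset Q'$ is $\nu_2(Q')$, and the sum of these over
$Q'\subset Q$ is $\nu_2(Q)$. So the cubes $Q''\subset Q$ contribute at least
$(AC)^{-1}D^{-T}\sqrt{\nu_1(Q)\nu_2(Q)}$. It remains to sum over $Q$ and use
\eqref{e.affinity}.
\end{proof}

\section{Characterization by level sets}\label{s.char}

Measure contraction enters our proofs only through two inequalities. They say that a smoothed
sublevel set of $u$ obeys two-sided volume growth bounds, up to an error controlled by the
gradient.

\begin{definition}\label{d.level}
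Let $1\le p<\infty$ and $0\le n\le N$. The measure $\mu$ satisfies the \emph{level set
condition} $L(p,N,n)$ up to scale $R$, if there is $C_1\ge1$ with the following property. Let
$(u,g)$ be a pair and $\varphi=2^{-\max\{u,0\}}$. For all balls $B$ of radius $\rho\le R$ and all
$0<t\le1$,
\begin{align}
\int_B\varphi\,d\mu&\le C_1t^{-N}\Big(\int_{tB}\varphi\,d\mu+\rho^p\int_Bg^p\,d\mu\Big)\,,
\label{e.La}\\
\int_{tB}\varphi\,d\mu&\le C_1\Big(t^n\int_B\varphi\,d\mu+\rho^p\int_Bg^p\,d\mu\Big)
\qquad\text{if also }\rho\le\diam X\,.\label{e.Lb}
\end{align}
\end{definition}

The choice $u=g=0$ gives the growth bounds
\begin{equation}\label{e.growth}
\mu(B)\le C_1t^{-N}\mu(tB)\,,\qquad \mu(tB)\le C_1t^n\mu(B)
\end{equation}
in the same ranges of $\rho$. In particular, $\mu$ is doubling up to scale $R$, and $X$ is proper
by the Hopf--Rinow theorem.

\begin{lemma}\label{l.mcp}
Assume that $X$ has the rough measure contraction property of order $N$ up to scale $R$. Then
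$L(p,N,1)$ holds up to scale $R$ for every $1\le p<\infty$, with $C_1=2^{N+5}C_0$.
\end{lemma}

\begin{proof}
Let $B=B(x,\rho)$ with $\rho\le R$. Consider a measure $\Pi$ from Definition \ref{d.mcp}, for
some point and some set $A$, whose geodesics lie in $B$ and have length at most $\rho$. Let
$0<t_0\le1$, and let $G(\gamma)$ be the integral of $g$ along $\gamma|_{[t_0,1]}$. For
$t_0\le\theta\le1$ we have
\[
\varphi(\gamma(1))\le2\varphi(\gamma(\theta))+G(\gamma)^p\,;
\]
indeed, the first term suffices if $G(\gamma)\le1$, and the second one if $G(\gamma)>1$. Moreover
$G(\gamma)^p\le\rho^p\int_{t_0}^1g(\gamma(\theta'))^p\,d\theta'$. Integration with respect to
$\Pi$ shows that
\begin{equation}\label{e.transport}
\int_A\varphi\,d\mu\le C_0t_0^{-N}\Big(2\int_{A_\theta}\varphi\,d\mu+\rho^p\int_Bg^p\,d\mu\Big)
\end{equation}
for any Borel set $A_\theta$ that contains $\gamma(\theta)$ for $\Pi$-almost every $\gamma$.
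Inequality \eqref{e.La} follows by contracting $A=B$ to $x$, with $\theta=t_0=t$ and
$A_\theta=tB$.

In \eqref{e.Lb} we may assume that $t<1/6$. Since $\rho\le\diam X$ and $X$ is geodesic, there is
a point $z$ with $d(z,x)=\rho/3$. Contract $A=tB$ to $z$. The geodesics lie in
$B(z,\rho/2)\subset B$, and we can apply \eqref{e.transport} with $t_0=1/2$ and
\[
A_\theta=\{y\in B\,:\,|d(y,z)-\theta\rho/3|<t\rho\}\,.
\]
A given point belongs to $A_\theta$ for a set of parameters $\theta$ of length at most $6t$.
Hence the mean of $\int_{A_\theta}\varphi\,d\mu$ over $1/2\le\theta\le1$ is at most
$12t\int_B\varphi\,d\mu$, and \eqref{e.Lb} follows.
\end{proof}

The level set condition is also necessary for the Poincar\'e inequality. Together with
Theorem~\ref{t.key} and Lemma~\ref{l.alpha}, the next lemma shows that the two are equivalent
under the growth bounds \eqref{e.growth}, when $R=\infty$ and $N-n\le2p$.

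\begin{lemma}\label{l.necessary}
Assume that $\mu$ supports a $p$-Poincar\'e inequality and satisfies \eqref{e.growth} with some
constant, both with $R=\infty$. Then $L(p,N,n)$ holds with $R=\infty$.
\end{lemma}

\begin{proof}
For a doubling measure on a geodesic space, the $p$-Poincar\'e inequality implies that
$\int_B|u-u_B|^p\,d\mu\le C\rho^p\int_Bg^p\,d\mu=:e$ for all balls $B$ of radius $\rho$; see
\cite[Section 9]{HK}. Thus $\varphi$ is within a factor $2$ of $c=2^{-\max\{u_B,0\}}$ in $B$,
outside a set of measure at most $e$. Since $\varphi\le1$ and $c\le1$, each Borel set
$E\subset B$ satisfies
\[
\int_E\varphi\,d\mu\le2c\mu(E)+e\,,\qquad c\mu(E)\le2\int_E\varphi\,d\mu+e\,.
\]
We use these bounds for $E=B$ and $E=tB$, and combine them with \eqref{e.growth}.
\end{proof}

We now introduce the $\alpha$-function. It records how far apart two values of $u$ can be, if
both of the corresponding level sets are large compared with the energy.

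\begin{definition}\label{d.alpha}
Fix $p$, $R$ and a pair $(u,g)$, and write $d\sigma=(1+g^p)\,d\mu$. For $\tau\ge1$, let
$\alpha_{u,g}(\tau)$ be the supremum of $(b-a)/r$ over all $a\le b$ and all balls $B$ of radius
$r\le\min\{R/25,2\diam X\}$ such that
\begin{equation}\label{e.admissible}
\sigma(25B)\le\tau^p\min\big\{\mu(B\cap\{u\le a\}),\,\mu(B\cap\{u\ge b\})\big\}\,.
\end{equation}
The supremum of the empty set is taken to be zero.
\end{definition}

Both sets in \eqref{e.admissible} are nonempty, so $\alpha_{u,g}$ is bounded by twice the
Lipschitz constant of $u$. What we need is a bound that does not depend on the pair.

\begin{lemma}\label{l.alpha}
Assume that the first bound in \eqref{e.growth} holds up to scale $R$, and that
$\alpha_{u,g}(\tau)\le C_\alpha\tau^2$ for all pairs and all $\tau\ge1$. Then
\begin{equation}\label{e.pp}
\int_B|u-u_B|^p\,d\mu\le Cr^p\int_{50B}g^p\,d\mu
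\end{equation}
for all pairs and all balls $B$ of radius $r\le R/200$, where $C=C(p,N,C_1,C_\alpha)$.
\end{lemma}

\begin{proof}
Let $\med(B)$ be any median of $u$ in $B$. Suppose that $B'\subset B$ are balls, that $B$ has
radius $r\le R/25$, and that $\mu(25B)\le C'\mu(B')$. We claim that
\begin{equation}\label{e.medians}
|\med(B)-\med(B')|\le C_\alpha(4C')^{2/p}\,r\Big(\fint_{25B}g^p\,d\mu\Big)^{1/p}\,.
\end{equation}
We may assume that $r\le2\diam X$, since otherwise $B=X$ is also a ball of radius $2\diam X$.
Let $\kappa^p>\fint_{25B}g^p\,d\mu$, and let $a\le b$ be the two medians divided by $\kappa$. The
pair $(u/\kappa,g/\kappa)$ satisfies \eqref{e.admissible} with $\tau^p=4C'$, and the claim
follows.

Now let $B$ have radius $r\le R/200$, and let $y\in B$. Apply \eqref{e.medians} to consecutive
balls in the sequence $B_0=2B$, $B_j=B(y,2^{1-j}r)$, $j\ge1$. Since $u$ is continuous,
\[
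|u(y)-\med(2B)|\le Cr\sup_{j\ge0}\Big(\fint_{25B_j}g^p\,d\mu\Big)^{1/p}\,.
\]
All of the balls $25B_j$ lie in $50B$. The $5r$-covering lemma therefore gives
\begin{equation}\label{e.weak}
\lambda^p\mu(B\cap\{|u-\med(2B)|\ge\lambda\})\le Cr^p\int_{50B}g^p\,d\mu\,,\qquad\lambda>0\,.
\end{equation}
We finish with Maz'ya's truncation method; compare \cite[Section 2]{HK}. Write $v=u-\med(2B)$.
For $i\in\Z$, the function $\min\{\max\{v-2^i,0\},2^i\}$ has the median $0$ in $2B$ and the upper
gradient $g\mathbf 1_{\{2^i\le v\le2^{i+1}\}}$. Applied to this pair, \eqref{e.weak} yields
\[
2^{ip}\mu(B\cap\{v\ge2^{i+1}\})\le Cr^p\int_{50B\cap\{2^i\le v\le2^{i+1}\}}g^p\,d\mu\,.
\]
Summing over $i$, and treating $-v$ in the same way, we obtain
$\int_B|v|^p\,d\mu\le Cr^p\int_{50B}g^p\,d\mu$. This implies \eqref{e.pp}.
\end{proof}

\section{Key theorem for the Poincar\'e inequality}\label{s.key}

The following theorem verifies the hypothesis of Lemma \ref{l.alpha}. Starting from two level
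sets in a ball, we enlarge them slightly and find a much smaller ball in which both are still
large. The gap that remains in the smaller ball is measured by the $\alpha$-function itself.

\begin{theorem}\label{t.key}
Assume that $\mu$ satisfies $L(p,N,n)$ up to scale $R$, where $N-n\le2p$. Then there is
$C_\alpha=C_\alpha(p,N,C_1)$ such that $\alpha_{u,g}(\tau)\le C_\alpha\tau^2$ for all pairs
$(u,g)$ and all $\tau\ge1$.
\end{theorem}

\begin{proof}
Fix a pair and write $\alpha=\alpha_{u,g}$. For $T\in\N$, put
\[
s=8^{-2T}\,,\qquad M=C_3T^{-1/p}s^{-1}\ge1\,,
\]
where $C_3=C_3(p,N,C_1)\ge1$ is determined below. We will show that
\begin{equation}\label{e.iteration}
\alpha(\tau)\le S\tau\log_2(M\tau)+8s\,\alpha(M\tau)\,,\qquad\tau\ge1\,,
\end{equation}
for some $S=S(T,p,N,C_1)$. This is enough. Indeed, fix $T$ so large that
$8sM=8C_3T^{-1/p}\le1/4$, and then fix $0<\eta\le1$ with $M^\eta\le2$. The number
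$\alpha^*=\sup_{\tau\ge1}\tau^{-1-\eta}\alpha(\tau)$ is finite, because $\alpha$ is bounded. By
\eqref{e.iteration},
\[
\alpha^*\le S\sup_{\tau\ge1}\tau^{-\eta}\log_2(M\tau)+\tfrac12\alpha^*\,,
\]
and the theorem follows by absorbing the last term.

Before proving \eqref{e.iteration}, we replace $C_1$ by $32^nC_1$. Then \eqref{e.Lb} holds for
$\rho\le\min\{R,32\diam X\}$: it is trivial if $t>1/32$, and otherwise we use the original
inequality in the ball of radius $\rho/32$.

Let $B=B(x_0,r)$ and $a\le b$ be as in Definition \ref{d.alpha}, and let $m$ be the minimum in
\eqref{e.admissible}. Thus $\sigma(25B)\le\tau^pm$. We set $L=S_1\tau r$, where $S_1$ is defined
by
\[
\Big(\frac{16}{S_1}\Big)^p=\frac1{2C_1}\Big(\frac s{16}\Big)^{N+n}\,,
\]
and we consider the measures
\[
d\nu_1=2^{-\max\{u-a,0\}/L}\,d\mu\,,\qquad d\nu_2=2^{-\max\{b-u,0\}/L}\,d\mu\,.
\]
Note that $\nu_i(B)\ge m$ for $i=1,2$.

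We first show that these measures satisfy the growth bounds without an error term. Let
$z\in8B$, and apply the level set condition to the pairs $((u-a)/L,g/L)$ and $((b-u)/L,g/L)$ in
balls $B(z,\rho)$ with $\rho\le16r$. These balls lie in $25B$. Hence the error term
$\rho^p\int_{B(z,\rho)}(g/L)^p\,d\mu$ is at most
\[
e:=\Big(\frac{16r}L\Big)^p\tau^pm=\Big(\frac s{16}\Big)^nm_0\,,\qquad\text{where }
m_0=\frac m{2C_1}\Big(\frac s{16}\Big)^N\,.
\]
Since $B\subset B(z,16r)$, inequality \eqref{e.La} with $\rho=16r$ and $t=s/16$ gives
$\nu_i(B(z,sr))\ge2m_0-e\ge m_0$. Consequently the error term is dominated by the main term in
both \eqref{e.La} and \eqref{e.Lb}, and
\begin{equation}\label{e.clean}
\frac1{2C_1}\Big(\frac{\rho'}\rho\Big)^N\le\frac{\nu_i(B(z,\rho'))}{\nu_i(B(z,\rho))}
\le2C_1\Big(\frac{\rho'}\rho\Big)^n\,,\qquad sr\le\rho'\le\rho\le16r\,.
\end{equation}

Next we find a place where the measures overlap. Take the cubes of Lemma \ref{l.cubes} with
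$J=2T$. Then $B\subset Q_0\subset8B$ and $\rho_{2T}=4sr$. If $z\in Q\in\D_j$, then
\[
Q\subset B(z,4\rho_j)\,,\qquad B(z,\rho_j)\subset B(z_Q,3\rho_j)\,,\qquad
B(z_Q,\rho_j/4)\subset Q\,.
\]
By \eqref{e.clean}, the numbers $\nu_i(Q)$ and $\nu_i(B(z,\rho_j))$ are therefore comparable.
Using \eqref{e.clean} once more, we obtain $C_2=C_2(N,C_1)$ such that
\[
C_2^{-1}8^{-Nl}\le\frac{\nu_i(Q')}{\nu_i(Q)}\le C_28^{-nl}
\]
whenever $Q\in\D_j$, $Q'\in\D_{j+l}$ and $Q'\subset Q$. Since $N-n\le2p$, the normalized
restrictions of $\nu_1$ and $\nu_2$ to $Q_0$ satisfy \eqref{e.slow} with $A=C_2^2$ and $D=8^p$.
As $\nu_i(Q_0)\ge m$, Lemma \ref{l.overlap} gives
\begin{equation}\label{e.wall}
\sum_{Q\in\D_{2T}}\min\{\nu_1(Q),\nu_2(Q)\}\ge cTs^pm\ge cTs^p\tau^{-p}\sigma(25B)\,,
\end{equation}
where $c>0$ does not depend on $T$.

For $Q\in\D_{2T}$, let $B_Q=B(z_Q,8sr)\supset Q$. The balls $25B_Q$ lie in $25B$. Their centers
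are $4sr$-separated, so by \eqref{e.growth} their overlap is bounded in terms of $N$ and $C_1$.
Thus $\sum_Q\sigma(25B_Q)\le C\sigma(25B)$. We choose $C_3\ge1$ such that $C_3^p\ge2C/c$. By
\eqref{e.wall}, some cube $Q\in\D_{2T}$ then satisfies
\begin{equation}\label{e.chosen}
\min\{\nu_1(Q),\nu_2(Q)\}\ge2(M\tau)^{-p}\sigma(25B_Q)\,.
\end{equation}

Finally we return to level sets. Let $H=p\log_2(M\tau)$. By the definition of $\nu_1$, and since
$\mu\le\sigma$,
\[
\nu_1(Q)\le\mu(B_Q\cap\{u\le a+HL\})+(M\tau)^{-p}\sigma(25B_Q)\,.
\]
The same bound holds for $\nu_2$ with the set $\{u\ge b-HL\}$. Hence \eqref{e.chosen} shows that
\eqref{e.admissible} is valid for the ball $B_Q$, the levels $a+HL$ and $b-HL$, and the
parameter $M\tau$. Either $b-a\le2HL$, or these levels are admissible in Definition
\ref{d.alpha}. In both cases
\[
b-a\le2HL+8sr\,\alpha(M\tau)\,.
\]
We divide by $r$ and take the supremum. This proves \eqref{e.iteration} with $S=2pS_1$.
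\end{proof}

\section{Main results}\label{s.main}

Our main theorem is obtained by combining Lemma \ref{l.mcp}, Theorem \ref{t.key} and
Lemma~\ref{l.alpha}.

\begin{theorem}\label{t.main}
Let $1\le p<\infty$ and $1\le N\le2p+1$. Assume that $X$ has the rough measure contraction
property of order $N$ up to scale $R$. Then \eqref{e.pp} holds for all balls of radius at most
$R/200$, with a constant that depends only on $p$, $N$ and $C_0$.

In particular, an $\MCP(K,N)$ space with $N\le2p+1$ supports a $p$-Poincar\'e inequality up to
every finite scale, and at all scales if $K\ge0$.
\end{theorem}

\begin{remark}\label{r.quantitative}
For a fixed $C_0$, the proof gives slightly more. Suppose that $N=2\vartheta+1$ with
$p\le\vartheta\le p+1$. We can then apply Lemma \ref{l.overlap} with $D=8^\vartheta$. This yields
\eqref{e.iteration} with $M=C_3T^{-1/p}s^{-\vartheta/p}$, where $C_3$ can be chosen to depend
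only on $p$ and $C_0$. The absorption requires that
\[
8sM=8C_3T^{-1/p}\,8^{2T(\vartheta-p)/p}\le\tfrac14\,.
\]
This holds if $T=\lceil(256C_3)^p\rceil$ and $N\le2p+1+p/T$. Since $\MCP(K,N)$ allows $C_0\le2$
at small scales, there is an absolute constant $\eps>0$ such that every $\MCP(K,N)$ space with
$N\le3+\eps$ supports a $1$-Poincar\'e inequality up to some positive scale.
\end{remark}

The level set condition is preserved when measures are added. Hence Lemma \ref{l.necessary},
Theorem \ref{t.key} and Lemma \ref{l.alpha} have the following consequence.

\begin{theorem}\label{t.sums}
Let $1\le p<\infty$ and $0\le n\le N\le n+2p$. Assume that two measures on $X$ support a
$p$-Poincar\'e inequality and satisfy the growth bounds \eqref{e.growth}, with $R=\infty$. Then
their sum supports a $p$-Poincar\'e inequality at all scales.
\end{theorem}

It remains to show that the range in Theorem \ref{t.main} is sharp. The same example shows
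this for Theorem \ref{t.sums} with $n=1$.

\begin{theorem}\label{t.sharp}
Let $1\le p<\infty$ and $N>2p+1$. There are a proper geodesic space $X$ and measures
$\mu_0,\mu_1$ on $X$ with the following properties.
\begin{itemize}
\item[(A)] Each of $\mu_0$, $\mu_1$ and $\mu=\mu_0+\mu_1$ has the rough measure contraction
property of order $N$, with $R=\infty$.
\item[(B)] Both $\mu_0$ and $\mu_1$ support a $1$-Poincar\'e inequality at all scales.
\item[(C)] The measure $\mu$ does not support a $p$-Poincar\'e inequality up to any scale.
\end{itemize}
\end{theorem}

\begin{proof}
Fix an integer $q\ge3$ with $2q^{p-(N-1)/2}<1$, and let $\eps=q^{1-N}<1/2$. Write
$\Sigma=\{0,1\}^{\N}$ and
\[
W_j=q^{-j}\Z\setminus q^{1-j}\Z\,,\qquad j=1,2,\dots
\]
These sets are disjoint, and every closed interval of length $2q^{-j}$ meets $W_j$. For
$(s,c),(s',c')\in\R\times\Sigma$, let $d((s,c),(s',c'))$ be the infimal length of a path in $\R$
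from $s$ to $s'$ that meets $W_j$ whenever $c_j\ne c'_j$. This is a pseudometric, and we let $X$
be the associated metric space. Thus the $j$th digit can be changed at no cost over the points
of $W_j$. The distance is at least $|s-s'|$, and it is at most $|s-s'|+4q^{-k-1}$ if the first
$k$ digits agree. Hence the quotient map is continuous and $X$ is proper.

For $i=0,1$, let $\pi_i$ be the product measure on $\Sigma$ under which each digit equals $i$
with probability $1-\eps$. Let $\mu_i$ be the image in $X$ of $ds\times\pi_i$. We identify
subsets of $X$ with their preimages in $\R\times\Sigma$.

\smallskip
\emph{Geodesics.} Fix $x=(s_0,c^0)$ and $c\in\Sigma$, and let $\Delta=\{j:c_j\ne c^0_j\}$. An
interval that meets $W_{j_1}$ and $W_{j_2}$, with $j_1<j_2$, has length at least $q^{-j_2}$, and
so it meets $W_j$ for all $j>j_2$. Thus only the two smallest elements of $\Delta$ matter. For
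each of them, a path from $s_0$ has to reach the nearest point of $W_j$ either on the left or on
the right. So the path has to cover one of at most four intervals. A shortest such path visits
the endpoints of that interval in one of two orders, and then proceeds in one of two
directions. It follows that there are at most $16$ unit speed paths
$\omega\colon[0,\infty)\to\R$, depending only on the two smallest elements of $\Delta$, with
the following properties. Each of them consists of at most three monotone pieces. For each
$y=(s,c)$, the distance $\rho=d(x,y)$ is realized by $\omega|_{[0,\rho]}$ for one of these paths,
and in particular $\omega(\rho)=s$. We select the first such path from a fixed list; this is a
Borel choice.

We lift $\omega|_{[0,\rho]}$ to $X$ by starting from $c^0$ and changing each digit $j\in\Delta$
at the first visit to $W_j$. The lift is $1$-Lipschitz and ends at $y$. After rescaling time, it
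becomes a geodesic $\gamma_y$ from $x$ to $y$.

\smallskip
\emph{Proof of} (A). Fix $0<t\le1$. The first coordinate of $\gamma_y(t)$ is $\omega(t\rho)$. For
each of the $16$ paths and each Borel set $F\subset\R$, the set $\{\rho:\omega(t\rho)\in F\}$ has
length at most $3|F|/t$. Since $s=\omega(\rho)$ and $\omega$ is $1$-Lipschitz, we obtain for each
fixed $c$ that
\begin{equation}\label{e.horizontal}
|\{s:\text{the first coordinate of }\gamma_{(s,c)}(t)\text{ lies in }F\}|\le48|F|/t\,.
\end{equation}
Now let $k\in\Z$, and consider the shell $Y_k=\{y:q^{-k-1}\le d(x,y)<q^{-k}\}$. Let
$y=(s,c)\in Y_k$. During the time $t\rho$, the path $\omega$ covers an interval of length at least
$t\rho/3$. Hence the $j$th digit of $\gamma_y(t)$ equals $c_j$ if $q^{-j}\le tq^{-k-1}/6$. On the
other hand, the interval $[s_0-q^{-k},s_0+q^{-k}]$ contains at most one point of $q^{1-k}\Z$. So
at most one index $j<k$ can belong to $\Delta$, and that index is determined by $s_0$ and $k$.
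Therefore the digits of $\gamma_y(t)$ and $y$ agree outside a set $J_k\subset\N$ which does not
depend on $y\in Y_k$, and
\[
\#J_k\le\log_q(1/t)+5\,.
\]
The sum of the images of $\pi_i$ under all changes of digits in $J_k$ is at most
$\eps^{-\#J_k}\pi_i\le\eps^{-5}t^{1-N}\pi_i$. Let $E\subset X$ be a Borel set, and let
$E_k=\{z\in E:tq^{-k-1}\le d(x,z)<tq^{-k}\}$. Applying \eqref{e.horizontal} for each change of
digits and integrating over $c$, we find that
\[
\mu_i(\{y\in Y_k:\gamma_y(t)\in E\})\le48\eps^{-5}t^{-N}\mu_i(E_k)\,.
\]
The sets $E_k$ are disjoint, and we sum over $k$. Hence, for each Borel set $A$, the image of
$\mu_i|_A$ under $y\mapsto\gamma_y$ satisfies \eqref{e.intro} with $C_0=48\eps^{-5}$. Adding the
two measures gives the same conclusion for $\mu$.

\smallskip
\emph{Proof of} (B). Let $B=B(x,r)$ with $x=(s_0,c^0)$, and let $I=[s_0-r,s_0+r]$. Choose
$w_j\in W_j\cap I$ whenever this set is nonempty. Let $\Sigma_B$ consist of the sequences that
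agree with $c^0$ in the remaining, finitely many, digits. Then
$B\subset I\times\Sigma_B\subset6B$. Given $c,c'\in\Sigma_B$, let $c^\theta$ have the digit
$c'_j$ if $w_j$ is defined and $w_j\le\theta$, and the digit $c_j$ otherwise. The unit speed
curve $\theta\mapsto(\theta,c^\theta)$, $\theta\in I$, joins $I\times\{c\}$ to $I\times\{c'\}$.
Hence, for each pair $(u,g)$ and all $s,s'\in I$,
\[
|u(s,c)-u(s',c')|\le\int_I\big(g(\theta,c)+g(\theta,c^\theta)+g(\theta,c')\big)\,d\theta\,.
\]
If $c$ and $c'$ are independent, and distributed according to $\pi_i$ conditioned on $\Sigma_B$,
then $c^\theta$ has this distribution as well. So the mean oscillation of $u$ in
$I\times\Sigma_B$ is at most $6r$ times the mean of $g$ in this set. As $\mu_i$ is doubling by
(A), we obtain (B).

\smallskip
\emph{Proof of} (C). Let $k$ be odd, and call $c$ critical if $c_1+\dots+c_k=(k+1)/2$. Set
$u_k(s,c)=0$ if this sum is smaller than $(k+1)/2$, and $u_k(s,c)=1$ if it is larger. For
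critical $c$, let $u_k(\cdot,c)$ be equal to $1-c_j$ in $W_j$ for $j\le k$, equal to $0$ in $\Z$,
and affine between consecutive points of $q^{-k}\Z$. Changing the $j$th digit over a point of
$W_j$ does not change the value. Thus $u_k$ is well defined on $X$, and it is $q^k$-Lipschitz,
as is seen by following the geodesics constructed above.

Let $F_k$ be the closed set of points that have a representative with critical $c$. Outside
$F_k$, the function $u_k$ takes only the values $0$ and $1$, so it is locally constant there.
Hence $g_k=q^k\mathbf 1_{F_k}$ is an upper gradient of $u_k$. The critical sequences have
$\pi_i$-measure at most $2^k\eps^{(k-1)/2}$. Therefore, for every ball $B'$,
\[
\int_{B'}g_k^p\,d\mu\le C(B',\eps)\big(2q^{p-(N-1)/2}\big)^k\longrightarrow0
\qquad\text{as }k\to\infty\,.
\]
By the law of large numbers, $u_k\to i$ almost everywhere with respect to $\mu_i$. Consequently,
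for every ball $B$,
\[
\liminf_{k\to\infty}\int_B|u_k-(u_k)_B|\,d\mu\ge\min\{\mu_0(B),\mu_1(B)\}>0\,.
\]
So the $p$-Poincar\'e inequality fails in every ball, for every choice of the constants.
\end{proof}

\begin{remark}
The constant $C_0$ in Theorem \ref{t.sharp} tends to infinity as $N$ decreases to $2p+1$, and by
Remark \ref{r.quantitative} this cannot be avoided. Theorem \ref{t.sharp} also shows that a proof
of the $1$-Poincar\'e inequality in all $\MCP(K,N)$ spaces would have to use the precise
constant in the contraction inequality, and not only its order $t^{-N}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Christ} M.~Christ.
A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral.
\emph{Colloq. Math.}, 60/61:601--628, 1990.

\bibitem{EB2} S.~Eriksson-Bique.
Alternative proof of Keith--Zhong self-improvement and connectivity.
\emph{Ann. Acad. Sci. Fenn. Math.}, 44:407--425, 2019.

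\bibitem{EB1} S.~Eriksson-Bique.
Characterizing spaces satisfying Poincar\'e inequalities and applications to differentiability.
\emph{Geom. Funct. Anal.}, 29:119--189, 2019.

\bibitem{EV} S.~Eriksson-Bique and A.~V. V\"ah\"akangas.
Self-improvement of pointwise Hardy inequality.
\emph{Trans. Amer. Math. Soc.}, 372:2235--2250, 2019.

\bibitem{HK} P.~Haj{\l}asz and P.~Koskela.
Sobolev met Poincar\'e.
\emph{Mem. Amer. Math. Soc.}, 145(688), 2000.

\bibitem{KZ} S.~Keith and X.~Zhong.
The Poincar\'e inequality is an open ended condition.
\emph{Ann. of Math. (2)}, 167:575--599, 2008.

\bibitem{KR} C.~Ketterer and T.~Rajala.
Failure of topological rigidity results for the measure contraction property.
\emph{Potential Anal.}, 42:645--655, 2015.

\bibitem{KKM} T.~Kilpel\"ainen, P.~Koskela, and H.~Masaoka.
Lattice property of $p$-admissible weights.
\emph{Proc. Amer. Math. Soc.}, 143:2427--2437, 2015.

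\bibitem{Laakso} T.~J. Laakso.
Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality.
\emph{Geom. Funct. Anal.}, 10:111--123, 2000.

\bibitem{Ohta} S.~Ohta.
On the measure contraction property of metric measure spaces.
\emph{Comment. Math. Helv.}, 82:805--828, 2007.

\bibitem{Rajala2} T.~Rajala.
Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension
conditions of Sturm.
\emph{J. Funct. Anal.}, 263:896--924, 2012.

\bibitem{Rajala1} T.~Rajala.
Local Poincar\'e inequalities from stable curvature conditions on metric spaces.
\emph{Calc. Var. Partial Differential Equations}, 44:477--494, 2012.

\bibitem{vR} M.-K. von Renesse.
On local Poincar\'e via transportation.
\emph{Math. Z.}, 259:21--31, 2008.

\bibitem{Schioppa} A.~Schioppa.
Poincar\'e inequalities for mutually singular measures.
\emph{Anal. Geom. Metr. Spaces}, 3:40--45, 2015.

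\bibitem{Stein} E.~M. Stein.
Note on the class $L\log L$.
\emph{Studia Math.}, 32:305--310, 1969.

\bibitem{Sturm98} K.-T. Sturm.
Diffusion processes and heat kernels on metric spaces.
\emph{Ann. Probab.}, 26:1--55, 1998.

\bibitem{Sturm06} K.-T. Sturm.
On the geometry of metric measure spaces. II.
\emph{Acta Math.}, 196:133--177, 2006.

\end{thebibliography}

\end{document}
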